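\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[square,authoryear]{natbib}
\usepackage[breakable]{tcolorbox}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\RH}{R^{\mathsf H}}
\newcommand{\RK}{R^{\mathsf{KL}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hmu}{{\widehat\mu}}
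\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Poi}{Poi}

\begin{document}

\begin{center}
{\LARGE\bf Le Cam's Equation for Conditional Densities:\\[2pt]
Exact Kullback--Leibler and Hellinger Rates\\[6pt] over Convex Classes}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the estimation of a conditional density when the covariate distribution is unknown and arbitrary. The general entropy bounds for this problem, due to \citet{bfr}, assume bounded densities and leave a logarithmic gap. We close the gap for convex classes and remove the boundedness assumption. Let $\RH_n$ be the minimax squared Hellinger risk. Up to absolute constants, both the minimax Kullback--Leibler risk and the rate given by Le Cam's equation for the local Hellinger entropy lie between $\RH_n$ and $\sum_{\ell\ge0}\RH_{2^\ell n}$. The three quantities therefore have the same order as soon as one of them decays polynomially. In particular, entropy of order $\eps^{-p}$ gives exactly the rate $n^{-2/(p+2)}$. No comparison between the two divergences is assumed, which makes the result new even without covariates. Neither convexity nor the decay condition can be dropped. We exhibit a non-convex class that attains both of the previously known logarithmic factors, one for each loss, which answers a question of Bilodeau, Foster and Roy.
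\end{abstract}

\section{Introduction}\label{sec:intro}

The minimax rate for estimating a conditional density is expected to be the value of $\eps^2$ at which the Hellinger entropy of the model equals $n\eps^2$. This relation is known as Le Cam's equation, and \citet{bfr} confirmed it up to logarithms. Suppose that the densities are bounded by $B$, that the reference measure has finite mass $K$, and that the empirical Hellinger entropy is of order $\eps^{-p}$. They show that the minimax risks in squared Hellinger distance and in Kullback--Leibler ($\KL$) divergence satisfy
\begin{equation}\label{eq:bfr}
n^{-\frac2{p+2}}\,[\log (nBK)]^{-\frac{2}{p+2}}
\;\lesssim\;\RH_n\;\le\;\RK_n\;\lesssim\;
n^{-\frac2{p+2}}\,[\log (nBK)]^{\frac{p}{p+2}}.
\end{equation}
The two ends differ by a factor $\log n$, and they leave open whether the two risks can have different logarithmic factors. In this paper we show that on a \emph{convex} class both logarithms in \eqref{eq:bfr} disappear, together with $B$ and $K$. We also show that without convexity both logarithms occur.

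We begin by describing the setting. Let $\cX$ be a measurable space and let $(\cY,\nu)$ be a $\sigma$-finite measure space. For densities $p,q$ write $h^2(p,q)=\int(\sqrt p-\sqrt q)^2$.

\begin{definition}[Model and losses]\label{def:model}
A conditional density is a measurable $f\colon\cX\times\cY\to[0,\infty)$ such that $f_x:=f(x,\cdot)$ is a $\nu$-density for each $x$. For a probability measure $\mu$ on $\cX$, called the \emph{design}, put
\[
h_\mu^2(f,g)=\int h^2(f_x,g_x)\,d\mu(x),\qquad
\KL_\mu(f\|g)=\int\KL(f_x\|g_x)\,d\mu(x).
\]
Let $\cF$ be a class of conditional densities. We observe i.i.d.\ pairs $Z_i=(X_i,Y_i)$, $i\le n$, with $X_i\sim\mu$ and $Y_i\mid X_i\sim f_{X_i}$. The minimax risks are
\[
\RH_n=\inf_{\widehat f}\sup_{\mu,\,f\in\cF}\EE\, h^2_\mu(f,\widehat f),\qquad
\RK_n=\inf_{\widehat f}\sup_{\mu,\,f\in\cF}\EE\,\KL_\mu(f\|\widehat f).
\]
The estimator $\widehat f$ does not know $\mu$ and need not belong to $\cF$.
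\end{definition}

\begin{remark}\label{rmk:sep}
To make our estimators measurable, we assume that some countable $\cF_0\subset\cF$ is $h_\mu$-dense in $\cF$ for every finitely supported $\mu$. The assumption has no other role; see Appendix~\ref{app:meas}. We impose no bound on the densities, on their ratios, or on $\nu(\cY)$.
\end{remark}

\begin{tcolorbox}
\textbf{Core problem:} \emph{Let $\cF$ be a known convex class of conditional densities. Does the Hellinger geometry of $\cF$ determine $\RH_n$ and $\RK_n$ up to constant factors, and which estimators attain these rates when the design is unknown?}
\end{tcolorbox}

Informally, our answer is as follows. Let $\eps_n$ solve Le Cam's equation for the \emph{local} Hellinger entropy of $\cF$ (Definition~\ref{def:loc}), and put
\begin{equation}\label{eq:T}
T_n:=\sum_{\ell\ge0}\RH_{2^\ell n}.
\end{equation}
For every convex class, once $n$ exceeds the inverse squared diameter of the class,
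\begin{equation}\label{eq:main}
\RH_n\lesssim\eps_n^2\lesssim T_n
\qquad\text{and}\qquad
\RH_n\le\RK_n\lesssim T_n,
\end{equation}
with absolute constants. If any one of $\RH_n$, $\RK_n$, $\eps_n^2$ decays polynomially, in the sense of Theorem~\ref{thm:rate}, then $\RH_n\asymp\RK_n\asymp\eps_n^2$.

\begin{remark}
When $\cX$ is a single point, \eqref{eq:main} concerns ordinary density estimation. It says that the Le Cam--Birg\'e upper bound is rate optimal on every convex model with polynomial decay, and that $\KL$ loss has the same rate. This covers mixture models with an arbitrary kernel. A known design is also a special case, since one may treat $(X,Y)$ as the response.
\end{remark}

\subsection{Relevant Literature}

\noindent\underline{\textbf{Classical work}}

\smallskip
Upper bounds on the Hellinger risk in terms of local entropy go back to \citet{lecam} and \citet{birge83}. Lower bounds usually rest on Fano's inequality, which involves the $\KL$ divergence. The two match when $\KL\asymp h^2$ on the model. Under weaker moment conditions on likelihood ratios, the comparison inequalities of \citet{ws} and \citet{ho} lose a logarithm. \citet{yb} bound the $\KL$ risk through $\KL$ covering numbers, and obtain matching rates for sufficiently rich classes whose $\KL$ and Hellinger entropies have the same order. For regression with unknown design, \citet{rst} developed estimators based on empirical entropy.

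\medskip
\noindent\underline{\textbf{Comparison to our work}}

\smallskip
The closest result on our problem is \eqref{eq:bfr}. For classes of finite dimension $d$, the bounds of \citet{bfr} are of order $d/(n\log n)$ and $d(\log n)^2/n$. Their results do not need convexity, and they use entropy on samples of size $n$, whereas we take a supremum over all finite designs. On convex classes we remove the logarithms and the boundedness assumption. Proposition~\ref{prop:nonconvex} shows that some structural assumption is needed for this.

Our starting point is the work of \citet{sn}, which builds on \citet{neykov}. They find the exact $L_2$ rate for convex classes of bounded densities, without covariates. We take three ideas from them: the use of local entropy, a sieve that halves its radius at each stage, and the observation that shrinking a convex class towards a point controls its local entropy across scales. Their argument depends on the equivalence of $\KL$ and squared $L_2$ distance, and on shrinking being an $L_2$ similarity. Neither holds here.

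The main new ingredient is a second use of convexity. We average $2^\ell$ independent draws from a posterior distribution. The average belongs to the model, so it can be estimated in Hellinger distance. Summing the resulting bounds over $\ell$ controls the $\KL$ divergence of a \emph{single} draw from the posterior mean. This replaces every assumption on likelihood ratios. Averages of independent draws are familiar from Maurey's method \citep{pisier}, but we have not seen them used in this way.

Several standard devices also appear. We use the test statistic of \citet{suresh}, the selection rule of \citet{birge06}, progressive mixtures \citep{barron,yb}, and symmetrization over the test point as in \citet{hlw}.

\medskip
\noindent\underline{\textbf{Recent work}}

\smallskip
\citet{jpw} characterize the rates for Gaussian location mixtures by local Hellinger entropy. They do so by proving $\KL\asymp h^2$ when the mixing distribution is compactly supported, or sub-Gaussian with constant below one. They also show that this comparison fails when the constant exceeds one. Our results do not use the comparison. \citet{clmqz} treat mixtures of finitely many arbitrary densities, and bound the local Hellinger entropy of such a model by means of ratio covers. \citet{wl} obtain the sharp Hellinger risk for multivariate Gaussian mixtures with sub-Gaussian mixing distributions. \citet{pn} extend the local entropy characterization to regression over bounded star-shaped classes.

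\subsection{Notation}

We write $\lesssim$, $\gtrsim$ and $\asymp$ for inequalities up to absolute constants, unless a dependence is stated. Logarithms are natural, and $[m]=\{1,\dots,m\}$. The closed $h_\mu$-ball \emph{in $\cF$} with center $f\in\cF$ and radius $r$ is $B_\mu(f,r)$. We put $\Delta=\sup\{h(f_x,g_x):x\in\cX,\ f,g\in\cF\}$ and assume $\Delta>0$. Mutual information is denoted by $I$, and $Z^n=(Z_1,\dots,Z_n)$. We often identify $f$ with the density of $(X,Y)$ with respect to $\mu\otimes\nu$, so that $h_\mu$ is an ordinary Hellinger distance. Recall that $h^2\le\KL$, that $h^2\le2$, and that $h^2$ is jointly convex. The class $\cF$ is convex everywhere except in Proposition~\ref{prop:nonconvex}.

\subsection{Organization}

Section~\ref{sec:bounds} opens with the averaging argument. We then derive the lower bound in Section~\ref{sec:lower}, construct the estimators and state the rate in Section~\ref{sec:upper}, and examine the assumptions in Section~\ref{sec:nec}. Section~\ref{sec:ex} gives examples and Section~\ref{sec:disc} lists open questions. All proofs are in the appendices.

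\section{Minimax Lower and Upper Bounds}\label{sec:bounds}

Both bounds rest on a relation between mutual information and the Hellinger geometry of averages. For a random density $g$, define
\[
\cI(g)=\EE\,\KL(g\,\|\,\EE g),\qquad \cV(g)=\int\Var\big(\sqrt{g}\big).
\]
Let $\bar g_k$ be the average of $k$ independent copies of $g$.

\begin{lemma}[Dyadic decomposition of information]\label{lem:dyadic}
If $g\le L\,\EE g$ for some finite constant $L$, then
\[
\frac12\sum_{\ell\ge0}\cV(\bar g_{2^\ell})\;\le\;\cI(g)\;\le\;\frac32\sum_{\ell\ge0}\cV(\bar g_{2^\ell}).
\]
\end{lemma}

The constant $L$ does not appear in the conclusion. The lemma can therefore be applied to any finitely supported prior, however large its likelihood ratios. The next lemma says that an experiment which estimates averages well must remove a fixed fraction of the $\KL$ risk.

\begin{lemma}[Contraction of the Bayes risk]\label{lem:contract}
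Let $p$ be a random density taking finitely many values, let $W$ be an observation, and put $q_W=\EE[p\mid W]$. Let $(p_i,W_i)$ be independent copies of $(p,W)$, and let $\bar p_k=k^{-1}\sum_{i\le k}p_i$. Let $\rho_k$ be the infimum of $\EE h^2(\bar p_k,\widehat p)$ over possibly randomized estimators $\widehat p$ based on $W_1,\dots,W_k$. Then
\[
\EE\,\KL(p\,\|\,q_W)\;\le\;\frac56\,\cI(p)+\sum_{\ell\ge0}\rho_{2^\ell}.
\]
\end{lemma}

In a convex class, $\bar p_k$ is a member of the model, and pooling the $k$ samples gives a sample from it. Hence $\rho_k$ is controlled by a minimax Hellinger risk. Applying Lemma~\ref{lem:contract} in stages of doubling length gives our main tool.

\begin{proposition}[Information in a Hellinger ball]\label{prop:info}
Let $\mu$ be a design, let $f_0\in\cF$, and let $\theta$ be drawn from a finitely supported prior on $B_\mu(f_0,r)$. Then, for all $n\ge1$,
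\[
I(\theta;Z^n)\;\le\;180\,nr^2+12\,nT_n .
\]
\end{proposition}

\begin{remark}
If $\KL\lesssim h^2$ on the model, then $I(\theta;Z^n)\lesssim nr^2$ is immediate. Proposition~\ref{prop:info} gives the same bound for $r^2\ge T_n$. It does so even if the members of the ball are at infinite $\KL$ divergence from one another.
\end{remark}

\subsection{Minimax Lower Bound}\label{sec:lower}

We use Fano's inequality in the following standard form \citep[see, e.g.,][]{pw}. A set is called \emph{$\delta$-separated} if its distinct elements are at distance more than $\delta$.

\begin{lemma}[Fano's inequality]\label{lem:fano}
Let $\theta$ be uniform on a $\delta$-separated subset of $(\cF,h_\mu)$ of size $M\ge2$. Then
\[
\RH_n\ge\frac{\delta^2}{4}\Big(1-\frac{I(\theta;Z^n)+\log2}{\log M}\Big).
\]
\end{lemma}

\begin{definition}[Global and local entropy]\label{def:loc}
Let $M_\mu(\delta,S)$ be the supremum of the sizes of $\delta$-separated subsets of $(S,h_\mu)$. Fix $c=54$. With $\mu$ ranging over finitely supported designs, define
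\[
G(\eps)=\sup_\mu\log M_\mu(\eps,\cF),\qquad
D(\eps)=\sup_\mu\,\sup_{f\in\cF}\,\log M_\mu\big(\eps/c,\,B_\mu(f,\eps)\big).
\]
The \emph{critical radius} is $\eps_n=n^{-1/2}\vee\sup\{\eps>0:n\eps^2\le D(\eps)\}$.
\end{definition}

Note that $D(r)=0$ for $r\ge\sqrt2\,c$, and that $D(r)<nr^2$ for $r>\eps_n$. In $L_2$, the local entropy of a convex class is non-increasing \citep{sn}. In the Hellinger metric, shrinking by a factor $t$ may scale some distances by $t$ and others by $\sqrt t$. The following weaker property survives, and it is all that we need.

\begin{lemma}[A substitute for monotonicity]\label{lem:mono}
Let $a,\eps>0$, and suppose that $D(r)\le ar^2$ for all $r\ge\eps$. Then:
\begin{enumerate}
\item[(i)] $\log M_\mu(2\eps,B_\mu(f,\rho))\le2a\rho^2$ for all finitely supported $\mu$, all $f\in\cF$ and all $\rho>0$;
\item[(ii)] $D(r)\le36c^2a\,\eps r$ for all $r\ge\eps$.
\end{enumerate}
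\end{lemma}

Combining Proposition~\ref{prop:info} with the last two lemmas bounds the risk from below in terms of entropy.

\begin{theorem}[Minimax lower bound]\label{thm:lower}
For all $n\ge1$ we have $\eps_n^2\lesssim T_n+1/n$. If $n\ge\Delta^{-2}$, then $\RH_n\ge1/(64n)$, and hence $\eps_n^2\lesssim T_n$.
\end{theorem}

\subsection{Upper Bound}\label{sec:upper}

Since the design is unknown, we build a separate sieve for each point $x$ at which a prediction is required. Put
\[
m=n+1,\qquad n_1=\lceil n/2\rceil,\qquad n_2=m-n_1\ge m/2 .
\]
Let $\hmu$ be the empirical distribution of $X_1,\dots,X_n,x$. In the analysis, $x$ is an independent draw $X_m\sim\mu$. We say that $g$ \emph{beats} $g'$ if
\[
\sum_{i\le n_1}\frac{g(X_i,Y_i)-g'(X_i,Y_i)}{g(X_i,Y_i)+g'(X_i,Y_i)}>0,\qquad\text{with }0/0=0 .
\]

\begin{lemma}[Concentration of the comparison]\label{lem:test}
Condition on $\hmu$, and let $g,g'\in\cF$ be fixed. If the true $f$ satisfies $h_\hmu(f,g)\le h_\hmu(g,g')/8$, then
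\[
\PP(g\text{ does not beat }g'\mid\hmu)\le\exp\big(-n_1h_\hmu^2(g,g')/150\big).
\]
\end{lemma}

For $\KL$ loss, we need to code the responses at the observed covariates uniformly over a Hellinger ball. This is possible at the following cost.

\begin{lemma}[Coding on a fixed design]\label{lem:code}
Suppose that $T_n<\infty$. Let $\hmu$ be the empirical distribution of $x_1,\dots,x_m$, and let $\xi\in\cX^{n_2}$ list $n_2$ of these points. For every $\upsilon\in\cF$ and $r>0$ there is a density $Q$ on $\cY^{n_2}$ such that
\[
\KL\Big(\bigotimes_{i\le n_2}f_{\xi_i}\,\Big\|\,Q\Big)\le360\,mr^2+24\,mT_n
\qquad\text{for all }f\in\cF\text{ with }h_\hmu(f,\upsilon)<r .
\]
\end{lemma}

We can now describe the estimators. They are not meant to be computationally efficient.

\begin{tcolorbox}[breakable,colframe=blue!25,colback=blue!7,coltitle=black,title=\textbf{Construction of $\widehat f^{\,\mathsf H}$ and $\widehat f^{\,\mathsf{KL}}$ at a point $x$.}]
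\textbf{Step 1. Build packings without looking at the responses.}
Let $r_k=2^{1-k}$ and $A=3200\cdot216c^2$. Let $J$ be the largest $k\ge0$ with $r_k\ge A\eps_n$, or $J=0$ if there is none. For $k<J$, choose a maximal $(r_k/18)$-separated set $N_k$ in $(\cF,h_\hmu)$, as a function of $\hmu$ alone. These sets are finite by Lemma~\ref{lem:mono}(i). Fix any $\upsilon_0\in\cF$.

\medskip
\textbf{Step 2. Localize in stages.}
For $k=0,\dots,J-1$, let $C_k=N_k\cap B_\hmu(\upsilon_k,2r_k)$, which is not empty. Let $\upsilon_{k+1}$ minimize, over $g\in C_k$, the quantity
\[
\mathrm{rad}(g)=\max\{h_\hmu(g,g'):g'\in C_k,\ g\text{ does not beat }g'\}.
\]
Put $\upsilon=\upsilon_J$. The Hellinger estimator is $\widehat f^{\,\mathsf H}_x=\upsilon_x$.

\medskip
\textbf{Step 3. Mix over balls around $\upsilon$.}
For an ordering $\xi$ of $X_{n_1+1},\dots,X_n,x$, let $Q_\xi^{(j)}$ be the density from Lemma~\ref{lem:code} with center $\upsilon$ and radius $2^j/\sqrt n$. Put $Q_\xi=\sum_{j\ge0}2^{-j-1}Q_\xi^{(j)}$.

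\medskip
\textbf{Step 4. Average over the position of $x$.}
For $\tau\in[n_2]$, insert $x$ at position $\tau$ of the list $(X_{n_1+1},\dots,X_n)$ to obtain $\xi(\tau)$. Under $Q_{\xi(\tau)}$, take the conditional density of coordinate $\tau$, given that the earlier coordinates equal $Y_{n_1+1},\dots,Y_{n_1+\tau-1}$. Let $\widehat f^{\,\mathsf{KL}}_x$ be the average of these $n_2$ densities.
\end{tcolorbox}

\begin{remark}
Steps 1 and 2 are modeled on the multistage sieve of \citet{sn}. We replace their likelihood comparison by a bounded statistic. We also draw each level from a single packing of the whole class, so that the union bound runs over a set that does not depend on the responses.
\end{remark}

\begin{theorem}[Upper bound rates]\label{thm:upper}
For every $n\ge1$, every design $\mu$ and every $f\in\cF$,
\[
\EE\,h^2_\mu(f,\widehat f^{\,\mathsf H})\lesssim\eps_n^2 .
\]
If $T_n<\infty$, then also $\EE\,\KL_\mu(f\|\widehat f^{\,\mathsf{KL}})\lesssim\eps_n^2+T_n$.
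\end{theorem}

Together with Theorem~\ref{thm:lower}, this gives our main result.

\begin{theorem}[Minimax rate]\label{thm:rate}
Let $\cF$ be convex and let $n\ge\Delta^{-2}$. Then \eqref{eq:main} holds with absolute constants. Further, let $(a_N)$ be any one of the sequences $(\RH_N)$, $(\RK_N)$, $(\eps_N^2)$. Suppose that $a_n<\infty$ and that, for some $L\ge1$ and $\gamma>0$,
\begin{equation}\label{eq:decay}
a_{2^\ell n}\le L\,2^{-\gamma\ell}a_n\qquad\text{for all }\ell\ge0 .
\end{equation}
Then $\RH_n\asymp\RK_n\asymp\eps_n^2$, with constants depending only on $L$ and $\gamma$.
\end{theorem}

\begin{corollary}[Polynomial entropy]\label{cor:poly}
Let $\cF$ be convex and let $p>0$. Suppose that $C_1\eps^{-p}\le G(\eps)\le C_2\eps^{-p}$ for $0<\eps\le\eps_0$, where $C_1>0$. Then, for all sufficiently large $n$,
\[
\RH_n\asymp\RK_n\asymp n^{-2/(p+2)},
\]
with constants depending only on $p,C_1,C_2,\eps_0$.
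\end{corollary}

\subsection{Necessity of the Assumptions}\label{sec:nec}

In this subsection $\cX$ is a single point. We first show that, without \eqref{eq:decay}, Le Cam's equation can be wrong by a power of $n$ even on a convex class. Thus $T_n$ cannot be replaced by $\RH_n$ in the bound on $\eps_n^2$.

\begin{proposition}[The decay condition]\label{prop:decay}
For each $n\ge25$ there is a convex class on a finite set with $n\ge\Delta^{-2}$, $\eps_n\ge1$ and $\RH_n\le3/\sqrt n$.
\end{proposition}

Next we show that Corollary~\ref{cor:poly} fails without convexity. A single class attains both ends of \eqref{eq:bfr}, so that display cannot be improved in general. This also answers the question of \citet{bfr}, who ask for a class on which the two risks have different logarithmic factors.

\begin{proposition}[Convexity]\label{prop:nonconvex}
For each $p>0$ there are a finite measure $\nu$ and a non-convex class of $\nu$-densities bounded by $1$ such that $G(\eps)\asymp\eps^{-p}$ for small $\eps$ and, for large $n$,
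\[
\RH_n\asymp n^{-\frac2{p+2}}(\log n)^{-\frac2{p+2}},\qquad
\RK_n\asymp n^{-\frac2{p+2}}(\log n)^{\frac p{p+2}} .
\]
The constants depend only on $p$.
\end{proposition}

\section{Examples}\label{sec:ex}

We give three applications. In each of them likelihood ratios may be unbounded. The first is parametric, and there the use of local entropy matters.

\begin{example}[Convex classes of finite dimension]\label{ex:dim}
Let $\cF$ be convex with affine dimension $d\ge1$. An instance is the set of mixtures of $d+1$ arbitrary conditional densities. Then, for all $n\ge1$,
\[
\RH_n\lesssim1\wedge\frac dn,\qquad \RK_n\lesssim\log\Big(1+\frac dn\Big).
\]
\end{example}

Without covariates, the rate $d/n$ for finite mixtures is due to \citet{clmqz}. For the full simplex both bounds have the right order \citep[for $\KL$ loss, see][]{paninski}. Taking $d\gg n$ shows that the sum $T_n$ is needed in the bound on $\RK_n$ as well.

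The second example is probability forecasting under a shape constraint. Here \eqref{eq:bfr} leaves a gap between $n^{-2/3}(\log n)^{-2/3}$ and $n^{-2/3}(\log n)^{1/3}$.

\begin{example}[Monotone binary regression]\label{ex:mono}
Let $\cX=\mathbb R$ and $\cY=\{0,1\}$. Let $f_x$ be Bernoulli with mean $\eta(x)$, where $\eta\colon\mathbb R\to[0,1]$ is any non-decreasing function. Then $\RK_n\asymp\RH_n\asymp n^{-2/3}$.
\end{example}

In the last example no entropy has to be computed.

\begin{example}[Mixture models]\label{ex:mix}
Let $\cF$ consist of the mixtures $\int k_\vartheta\,d\Pi(\vartheta)$ of a fixed kernel, where $\Pi$ ranges over a convex set of mixing distributions. Suppose that $\RH_n\lesssim n^{-\gamma}(\log n)^\beta$ for all $n\ge2$, with $0<\gamma\le1$ and $\beta\ge0$. Then $\RK_n$ and $\eps_n^2$ satisfy the same bound for $n\ge2\vee\Delta^{-2}$, with constants depending also on $\gamma$ and $\beta$.
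\end{example}

For instance, a fixed tail bound on $\Pi$ is a convex constraint. The Hellinger bound $(\log n)^d/n$ of \citet{wl} for Gaussian mixtures in $\mathbb R^d$ therefore also bounds the minimax $\KL$ risk. This includes the sub-Gaussian classes on which $\KL\asymp h^2$ is false \citep{jpw}.

\section{Discussion}\label{sec:disc}

On convex classes with polynomial decay, local Hellinger entropy gives the exact rate of conditional density estimation under both Hellinger and $\KL$ loss. The design may be unknown and the densities unbounded. The logarithms in \eqref{eq:bfr} are real in general, but they require a non-convex model.

Some questions remain. When \eqref{eq:decay} fails we have only the two-sided bounds \eqref{eq:main}, whose upper ends may be infinite for very slow rates. We do not know which quantity determines $\RH_n$ in that case. Our results are in expectation and assume $f\in\cF$, and it would be useful to have deviation bounds and a misspecified version. Finally, we do not know when the rate in $\KL$ loss can be attained by an efficient estimator.

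\appendix

\section{Preliminary}\label{app:prelim}

\subsection{Elementary inequalities}

The first inequality is the classical equivalence of the Jensen--Shannon and Hellinger divergences \citep{topsoe}.

\begin{lemma}\label{lem:js}
For $s,t\ge0$, let $J(s,t)=\frac12s\log s+\frac12t\log t-\frac{s+t}2\log\frac{s+t}2$. Then
\[
\tfrac14(\sqrt s-\sqrt t)^2\le J(s,t)\le\tfrac34(\sqrt s-\sqrt t)^2 .
\]
\end{lemma}

\begin{proof}
Write $s=w(1+u)$ and $t=w(1-u)$ with $|u|\le1$. Then $J=w\sum_{j\ge1}u^{2j}/(2j(2j-1))$, which lies in $[wu^2/2,\,wu^2\log2]$. Also $(\sqrt s-\sqrt t)^2=2w(1-\sqrt{1-u^2})$ lies in $[wu^2,2wu^2]$. Finally, $\log2\le3/4$.
\end{proof}

We also use Maclaurin's inequality. If $\varphi_1,\dots,\varphi_m\ge0$ and $S$ is a uniformly random $k$-subset of $[m]$, then $\EE\prod_{i\in S}\varphi_i\le(m^{-1}\sum_i\varphi_i)^k$.

\subsection{Capacity and redundancy}

\begin{theorem}[{\citealp{kemperman}; see \citealp[Chapter~5]{pw}}]\label{thm:kemp}
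Let $\{P_\theta\}$ be a family of probability measures. Suppose that the supremum $C$ of $I(\theta;Y)$ over finitely supported priors, with $Y\mid\theta\sim P_\theta$, is finite. Then there is a probability measure $Q$ such that $\KL(P_\theta\|Q)\le C$ for every $\theta$.
\end{theorem}

If a prior $\pi$ has mixture $Q_\pi$ and information $I_\pi$, then averaging this bound over $\pi$ gives
\begin{equation}\label{eq:kemp}
\KL(Q_\pi\|Q)\le C-I_\pi .
\end{equation}
So $Q$ is a total variation limit of finite mixtures, and it has a density whenever the $P_\theta$ do.

\section{Proofs of Section~\ref{sec:bounds}}

\subsection{Proof of Lemma~\ref{lem:dyadic}}

Let $q=\EE g$, and let $\bar g_k'$ be an independent copy of $\bar g_k$. Then $(\bar g_k+\bar g_k')/2$ has the law of $\bar g_{2k}$. All the divergences from $q$ are at most $\log L$, and the terms involving $\log q$ cancel. Hence
\[
\cI(\bar g_k)-\cI(\bar g_{2k})=\EE\int J(\bar g_k,\bar g_k').
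\]
Since $\EE h^2(\bar g_k,\bar g_k')=2\cV(\bar g_k)$, Lemma~\ref{lem:js} places this difference between $\frac12\cV(\bar g_k)$ and $\frac32\cV(\bar g_k)$. Moreover,
\[
\cI(\bar g_k)\le\EE\chi^2(\bar g_k\|q)=k^{-1}\EE\chi^2(g\|q)\le L/k\to0 .
\]
Summing over $k=2^\ell$ finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:contract}}

Fix $k$, write $\mathbf W=(W_1,\dots,W_k)$, and let $\bar q_k=k^{-1}\sum_{i\le k}q_{W_i}=\EE[\bar p_k\mid\mathbf W]$. At each point of the sample space put
\[
u=\EE\big[\sqrt{\bar p_k}\mid\mathbf W\big],\qquad
v=\Var\big(\sqrt{\bar p_k}\mid\mathbf W\big)=\bar q_k-u^2 .
\]
The conditional mean minimizes squared error, so $\int\EE v\le\rho_k$. Since $0\le u\le\sqrt{\bar q_k}$,
\[
\EE\big[(\sqrt{\bar p_k}-\sqrt{\bar q_k})^2\mid\mathbf W\big]
=2\sqrt{\bar q_k}\,(\sqrt{\bar q_k}-u)\le2(\bar q_k-u^2)=2v .
\]
Now $\Var(\sqrt{\bar p_k})\le2\EE(\sqrt{\bar p_k}-\sqrt{\bar q_k})^2+2\Var(\sqrt{\bar q_k})$. Integrating gives
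\[
\cV(\bar p_k)\le4\rho_k+2\cV(\bar q_k).
\]
Let $w>0$ be the smallest probability of a value of $p$. Both $p$ and $q_W$ have mean $\EE p$ and are bounded by $w^{-1}\EE p$. We apply the upper bound of Lemma~\ref{lem:dyadic} to $p$ and the lower bound to $q_W$, which yields
\[
\cI(p)\le\frac32\Big(4\sum_{\ell}\rho_{2^\ell}+4\,\cI(q_W)\Big)=6\sum_\ell\rho_{2^\ell}+6\,\cI(q_W).
\]
By the chain rule, $\cI(q_W)=\cI(p)-\EE\,\KL(p\|q_W)$. Substituting and rearranging proves the claim. \qed

\subsection{Proof of Proposition~\ref{prop:info}}

We may assume that $T_n<\infty$. Identify members of $\cF$ with joint densities, and let
\[
b_t=\EE\,\KL\big(\theta\,\big\|\,\EE[\theta\mid Z^t]\big)=I(\theta;Z_{t+1}\mid Z^t),\qquad t\ge0 .
\]
This is the Bayes $\KL$ risk after $t$ observations. It is non-increasing in $t$, and $b_0$ is finite because the prior has finite support. Also $I(\theta;Z^n)=\sum_{t<n}b_t$. For real $s>0$, let $b(s)$ be the mean of $b_N$ with $N\sim\Poi(s)$.

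\smallskip
\emph{One stage.} Let $0<s\le n$. Take any finitely supported prior on $B_\mu(f_0,r)$, and let $W$ be a sample of size $\Poi(s)$. We bound the quantities $\rho_k$ of Lemma~\ref{lem:contract}.

The average $\bar p_k$ lies in $\cF$ by convexity of the class. It lies in $B_\mu(f_0,r)$ by convexity of $h^2$. The constant estimator $f_0$ thus shows that $\rho_k\le r^2$. We use this bound for the values $k=2^\ell$ with $ks<2n$. There are at most $2+\log_2(n/s)$ of them.

Each remaining $k=2^\ell$ satisfies $2^{j+1}n\le ks<2^{j+2}n$ for some $j\ge0$, and distinct $\ell$ give distinct $j$. Pool $W_1,\dots,W_k$ and list the points in uniformly random order. Given $p_1,\dots,p_k$, the superposition property of Poisson processes shows that this is an i.i.d.\ sample from $\bar p_k$ of size $\Poi(ks)$. By Chebyshev's inequality, the size is below $2^jn$ with probability at most $4/(ks)\le2^{1-j}$. In that case we output $f_0$. Otherwise we apply a nearly minimax estimator to the first $2^jn$ points. This shows that $\rho_k\le\RH_{2^jn}+2^{1-j}r^2$. Altogether,
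\begin{equation}\label{eq:rhosum}
\sum_{\ell\ge0}\rho_{2^\ell}\le T_n+r^2\big(6+\log_2(n/s)\big).
\end{equation}

\emph{Iteration.} After a sample of size $\Poi(s)$, the posterior is again a finitely supported prior on $B_\mu(f_0,r)$. Apply Lemma~\ref{lem:contract} and \eqref{eq:rhosum} to this posterior, with a further sample of size $\Poi(s)$, and take expectations. We obtain
\[
b(2s)\le\tfrac56\,b(s)+T_n+r^2\big(6+\log_2(n/s)\big).
\]
Fix $0<u\le n$ and iterate this along $s=u/2,u/4,\dots$. The remainder $(5/6)^jb(u2^{-j})\le(5/6)^jb_0$ tends to zero. Since $\sum_{j\ge1}(5/6)^{j-1}=6$ and $\sum_{j\ge1}j(5/6)^{j-1}=36$,
\[
b(u)\le6T_n+r^2\big(72+6\log_2(n/u)\big).
\]

\emph{Fixed sample sizes.} Let $0\le t<n$ and $u=(t+1)/2$. Markov's inequality gives $\PP(\Poi(u)\le t)\ge1/2$. Therefore
\[
b_t\le2b(u)\le12T_n+r^2\Big(156+12\log_2\frac n{t+1}\Big).
\]
Finally, $\sum_{t<n}\log_2\frac n{t+1}=\log_2(n^n/n!)\le n\log_2e$, and $156+12\log_2e\le180$. \qed

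\subsection{Proof of Lemma~\ref{lem:mono}}

(i) A maximal separated set is a cover. So a ball of radius $\rho'\ge\eps$ is covered by at most $e^{a\rho'^2}$ balls of radius $\rho'/c$ with centers in $\cF$. Start from $B_\mu(f,\rho)$ and repeat this until the radius is at most $\eps$. The logarithm of the number of final balls is at most $a\rho^2\sum_{j\ge0}c^{-2j}\le2a\rho^2$. Each final ball contains at most one point of a $2\eps$-separated set.

(ii) If $\eps\le r\le18c^2\eps$, the claim follows directly from $D(r)\le ar^2$. Otherwise put $t=18c^2\eps/r<1$. Let $S$ be an $(r/c)$-separated subset of $B_\mu(f_0,r)$, and map $g\in S$ to $g_t=(1-t)f_0+tg\in\cF$. By convexity of $h^2$, we have $g_t\in B_\mu(f_0,\sqrt t\,r)$.

We show that the images are $2\eps$-separated. Take distinct $g,g'\in S$, and write $u,u',u_0$ for the square roots of $g,g',f_0$. Let $E=\{u+u'\ge u_0/(3c)\}$. Off $E$ we have $|u-u'|\le u_0/(3c)$ and $u_0\le2(u_0-u)$. Hence
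\[
\int_{E^c}(u-u')^2\le\frac{4r^2}{9c^2},\qquad\text{and so}\qquad\int_E(u-u')^2>\frac{r^2}{2c^2}.
\]
On $E$ we have
\[
\big(\sqrt{g_t}+\sqrt{g_t'}\big)^2\le4(f_0+g+g')\le40c^2(u+u')^2 .
\]
Since $g_t-g_t'=t(u-u')(u+u')$, it follows that
\[
h_\mu^2(g_t,g_t')\ge\frac{t^2}{40c^2}\int_E(u-u')^2>\frac{t^2r^2}{81c^4}=(2\eps)^2 .
\]
Part (i) now gives $\log|S|\le2atr^2=36c^2a\,\eps r$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Assume that $T_n<\infty$, and put $\eps=3c\sqrt{T_n+1/n}$. Let $r\ge\eps$, and take a finite $(r/c)$-separated subset of some $B_\mu(f_0,r)$, of size $M\ge2$. Since $\RH_n\le T_n\le r^2/(9c^2)$, Lemma~\ref{lem:fano} gives $\log M\le2I(\theta;Z^n)+2\log2$. We have $T_n\le r^2$ and $nr^2\ge1$, so Proposition~\ref{prop:info} yields $\log M\le400nr^2$.

Thus $D(r)\le400nr^2$ for all $r\ge\eps$. By Lemma~\ref{lem:mono}(ii), $D(r)\le14400c^2n\eps r$ for all such $r$. The right side is smaller than $nr^2$ once $r>14400c^2\eps$. Hence $\eps_n\le14400c^2\eps$, which is the first claim.

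Now let $n\ge\Delta^{-2}$. Choose $x$, $f$ and $g$ with $h(f_x,g_x)\ge1/(2\sqrt n)$. By moving $g$ along the segment towards $f$, we may assume that equality holds. Take $\mu=\delta_x$. The two laws of $Z^n$ have Hellinger affinity $(1-1/(8n))^n\ge7/8$, so their total variation distance is at most $\sqrt{1-(7/8)^2}<1/2$. Every test between them therefore has average error at least $1/4$. The two-point argument gives $\RH_n\ge\frac14\cdot\frac1{16n}$. \qed

\subsection{Proof of Lemma~\ref{lem:test}}

All integrals are with respect to $\hmu\otimes\nu$. Let $\psi=(g-g')/(g+g')\in[-1,1]$, and put
\[
\Gamma=\int\frac{(g-g')^2}{g+g'}\ge h_\hmu^2(g,g').
\]
From $\int\psi(g+g')=0$ and $\int\psi(g-g')=\Gamma$ we get $\int\psi g=\Gamma/2$. Also $\int\psi^2g\le\Gamma$.

Let $\delta=h_\hmu(f,g)\le\sqrt\Gamma/8$. Write $f-g=(\sqrt f-\sqrt g)^2+2\sqrt g(\sqrt f-\sqrt g)$, and note that $f\le2g+2(\sqrt f-\sqrt g)^2$. By the Cauchy--Schwarz inequality,
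\[
\int\psi f\ge\frac\Gamma2-\delta^2-2\delta\sqrt\Gamma\ge\frac{15}{64}\Gamma,
\qquad
\int\psi^2f\le2\Gamma+2\delta^2\le\frac{65}{32}\Gamma .
\]
Using $e^z\le1+z+z^2$ for $|z|\le1$, we find
\[
\int e^{-\psi/16}f\le1-\frac{55}{8192}\Gamma\le e^{-\Gamma/150}.
\]
Given $\hmu$, the covariates $X_1,\dots,X_{n_1}$ are sampled without replacement from the $m$ points. Given the covariates, the responses are independent. Apply Maclaurin's inequality to the values of $\varphi(x)=\int e^{-\psi(x,\cdot)/16}f_x\,d\nu$ at the $m$ points. This gives
\[
\EE\Big[\exp\Big(-\frac1{16}\sum_{i\le n_1}\psi(X_i,Y_i)\Big)\,\Big|\,\hmu\Big]\le e^{-n_1\Gamma/150}.
\]
Markov's inequality completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:code}}

Let $\theta$ have a finitely supported prior on $B_\hmu(\upsilon,r)$. Given $\theta$, let $Y_i\sim\theta_{x_i}$ be independent for $i\in[m]$. By Theorem~\ref{thm:kemp} and data processing, it suffices to show that
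\[
I(\theta;Y_{[m]})\le360\,mr^2+24\,mT_n .
\]

Draw $m$ indices independently and uniformly from $[m]$, with a fresh response for each draw. The covariates and responses form a sample $Z^m$ with design $\hmu$. Given $Z^m$, the indices are independent of $\theta$. Let $S$ be the set of indices drawn. Keeping only the first response for each index gives
\[
I(\theta;Z^m)\ge\sum_{U\subset[m]}\PP(S=U)\,I(\theta;Y_U).
\]
The $Y_i$ are independent given $\theta$, so $I(\theta;Y_i\mid Y_V)$ does not increase when the set $V\not\ni i$ grows. By the chain rule,
\[
I(\theta;Y_U)\ge\sum_{i\in U}I(\theta;Y_i\mid Y_{[i-1]}).
\]
Since $\PP(i\in S)\ge1-e^{-1}\ge1/2$, we obtain $I(\theta;Z^m)\ge\frac12I(\theta;Y_{[m]})$. Now apply Proposition~\ref{prop:info} with sample size $m$, and use $T_m\le T_n$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $(X_m,Y_m)$ be an additional independent pair, and take $x=X_m$.

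\smallskip
\emph{The sieve.} Condition on $\hmu$. For $k<J$, fix $g_k\in N_k$ with $h_\hmu(f,g_k)\le r_k/18$. Let $E_k$ be the event that $g_k$ beats every $g\in N_k\cap B_\hmu(f,3r_k)$ with $h_\hmu(g,g_k)\ge4r_k/9$. These sets and $g_k$ are determined by $\hmu$ and $f$.

Since $c=54$, the set $N_k\cap B_\hmu(f,3r_k)$ has at most $e^{D(3r_k)}$ elements. Lemma~\ref{lem:mono}(ii), with $a=n$ and $\eps=2\eps_n$, gives
\[
D(3r_k)\le216c^2n\eps_nr_k\le nr_k^2/3200,
\]
because $r_k\ge A\eps_n$. By Lemma~\ref{lem:test}, each comparison fails with probability at most $e^{-nr_k^2/1600}$. Hence
\[
\PP(E_k^c\mid\hmu)\le e^{-nr_k^2/3200}.
\]

Suppose that $h_\hmu(f,\upsilon_k)\le r_k$ and that $E_k$ holds. Then $g_k\in C_k\subset B_\hmu(f,3r_k)$, and so $\mathrm{rad}(g_k)<4r_k/9$. Any $g\in C_k$ with $h_\hmu(g,g_k)\ge4r_k/9$ is beaten by $g_k$. Such a $g$ does not beat $g_k$, so it has $\mathrm{rad}(g)\ge4r_k/9$ and is not selected. Consequently
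\[
h_\hmu(f,\upsilon_{k+1})\le r_k/18+4r_k/9=r_{k+1}.
\]

The bound $h_\hmu(f,\upsilon_0)\le r_0=2$ always holds. If every $E_k$ holds, then $h_\hmu(f,\upsilon)\le r_J<2A\eps_n$ by induction. Otherwise let $k$ be the first stage at which $E_k$ fails. Then $h_\hmu(f,\upsilon_k)\le r_k$, and the later stages move the center by at most $\sum_{j\ge k}2r_j=4r_k$. Therefore
\begin{equation}\label{eq:sieve}
\EE h^2_\hmu(f,\upsilon)\le4A^2\eps_n^2+25\sum_{k<J}r_k^2e^{-nr_k^2/3200}\lesssim\eps_n^2+\frac1n\lesssim\eps_n^2 .
\end{equation}

\emph{Hellinger loss.} The element $\upsilon$ is a function of $\hmu$ and of the first $n_1$ pairs. Given these, the last $n_2$ pairs are exchangeable. Hence
\[
\EE h_\mu^2(f,\widehat f^{\,\mathsf H})
=\frac1{n_2}\sum_{i=n_1+1}^m\EE h^2(f_{X_i},\upsilon_{X_i})
\le2\,\EE h_\hmu^2(f,\upsilon)\lesssim\eps_n^2 .
\]

\emph{$\KL$ loss.} Let $\xi=(X_{n_1+1},\dots,X_m)$. By the same exchangeability, the $\tau$-th density of Step 4 has risk
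\[
\EE\,\KL\big(f_{\xi_\tau}\,\big\|\,Q_\xi(\,\cdot\mid Y_{n_1+1},\dots,Y_{n_1+\tau-1})\big).
\]
Convexity of $\KL$ in its second argument and the chain rule then give
\[
\EE\,\KL_\mu(f\|\widehat f^{\,\mathsf{KL}})\le\frac1{n_2}\,\EE\,\KL\Big(\bigotimes_{i\le n_2}f_{\xi_i}\,\Big\|\,Q_\xi\Big).
\]
Here we used that, given all the covariates and the first $n_1$ responses, the remaining responses have density $\bigotimes_if_{\xi_i}$.

Let $j\ge0$ be the smallest integer with $r:=2^j/\sqrt n>h_\hmu(f,\upsilon)$. Then $r^2\le4h_\hmu^2(f,\upsilon)+1/n$ and $(j+1)\log2\le4^j=nr^2$. Since $Q_\xi\ge2^{-j-1}Q_\xi^{(j)}$, Lemma~\ref{lem:code} bounds the last divergence by $361mr^2+24mT_n$. The claim follows from \eqref{eq:sieve} and $m\le2n_2$. \qed

\subsection{Measurability of the estimators}\label{app:meas}

Enumerate the class $\cF_0$ of Remark~\ref{rmk:sep}, and let $\upsilon_0$ be its first element. Build each $N_k$ greedily from the enumeration, and break ties in Step 2 in the same order. The set $N_k$ is finite and covers $\cF_0$ at radius $r_k/18$, so it covers $\cF$ at that radius. Every decision depends on countably many measurable functions of the data. Hence $\upsilon$ is measurable.

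In Lemma~\ref{lem:code}, apply Theorem~\ref{thm:kemp} to $\cF_0\cap B_\hmu(\upsilon,r)$. The resulting bound extends to each $f\in\cF$ with $h_\hmu(f,\upsilon)<r$, by density and the lower semicontinuity of $\KL$. Enumerate the finitely supported priors on $\cF_0$ with rational weights. Let $\pi_k$ be the first one that is supported on the ball and has information within $4^{-k}$ of the supremum. By \eqref{eq:kemp} and Pinsker's inequality, the $L_1$ distances between $Q_{\pi_k}$ and $Q$ are summable. The densities thus converge almost everywhere, and their limit is a jointly measurable version of $Q$. Where a conditional density in Step 4 is undefined, we use $\upsilon_x$.

\subsection{Proof of Theorem~\ref{thm:rate}}

The bounds \eqref{eq:main} follow from Theorems~\ref{thm:lower} and~\ref{thm:upper} and from $h^2\le\KL$. For each of the three choices of $(a_N)$ there is thus an absolute constant $C$ with $a_n\le CT_n$ and $\RH_N\le Ca_N$ for all $N\ge n$.

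The risk $\RH_N$ is non-increasing in $N$. By \eqref{eq:decay}, for every integer $k\ge0$,
\[
T_n\le k\RH_n+\frac{CL\,2^{-\gamma k}}{1-2^{-\gamma}}\,a_n .
\]
In particular $T_n<\infty$. Choose $k=k(L,\gamma)$ so that the coefficient of $a_n$ is at most $1/(2C)$. Then $T_n\le k\RH_n+T_n/2$, that is, $T_n\le2k\RH_n$. Together with \eqref{eq:main}, this proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:poly}}

We have $D(r)\le G(r/c)\lesssim r^{-p}$ for all $r>0$, and so $\eps_n\lesssim n^{-1/(p+2)}$.

For the reverse bound, put $\eps=2\eps_n$ and choose $\kappa\ge2$ with $C_2\kappa^{-p}\le C_12^{-p-1}$. For large $n$ we have $\kappa\eps\le\eps_0$. For each finitely supported design, cover $\cF$ by at most $e^{G(\kappa\eps)}$ balls of radius $\kappa\eps$, and apply Lemma~\ref{lem:mono}(i) with $a=n$ in each ball. This gives
\[
C_1(2\eps)^{-p}\le G(2\eps)\le C_2(\kappa\eps)^{-p}+2n\kappa^2\eps^2\le\tfrac12C_1(2\eps)^{-p}+2n\kappa^2\eps^2 .
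\]
Hence $\eps_n\gtrsim n^{-1/(p+2)}$. The sequence $(\eps_N^2)$ therefore satisfies \eqref{eq:decay} with $\gamma=2/(p+2)$, and Theorem~\ref{thm:rate} applies. \qed

\subsection{Proof of Proposition~\ref{prop:decay}}

Let $\delta=n^{-1/2}\le1/5$ and $M=\lceil e^{2n}\rceil$. Let $\cY$ be the disjoint union of $\{-1,1\}^M$ and $[M]$. For a probability vector $w$ on $[M]$, let $S_w$ have density $1+\frac12\sum_jw_jy_j\in[\frac12,\frac32]$ with respect to the uniform law on $\{-1,1\}^M$. The laws $P_w=(1-\delta)S_w+\delta w$ form a convex class.

The squared $L_2$ distance between the densities of $S_w$ and $S_{w'}$ is $\|w-w'\|_2^2/4$. By the bounds on these densities,
\[
\frac{1-\delta}{24}\,\|w-w'\|_2^2\le h^2(P_w,P_{w'})\le\frac18\|w-w'\|_2^2+2\delta .
\]
The $M$ vertices of the simplex are thus $(1/5)$-separated. So $\Delta\ge1/5$ and $D(\sqrt2)\ge\log M\ge2n$, which gives $\eps_n\ge\sqrt2$.

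Let $N\sim\mathrm{Bin}(n,\delta)$ be the number of observations in $[M]$. Let $\widehat w$ be their empirical distribution, or any probability vector if $N=0$. Then
\[
\EE\|\widehat w-w\|_2^2\le\EE\frac2{N+1}\le\frac2{n\delta}.
\]
The estimator $P_{\widehat w}$ therefore has risk at most $1/(4n\delta)+2\delta\le3/\sqrt n$. \qed

\subsection{Proof of Proposition~\ref{prop:nonconvex}}

Constants in this proof depend on $p$. For each level $j\ge1$, take $s_j=\lceil2^{pj}/j\rceil$ disjoint blocks of $2^j$ points. Give each of these points $\nu$-mass $w_j=4^{-j}/s_j$. Add one further point of mass $2/3$, so that $\nu(\cY)=5/3$. A member of the class selects one point from every block. Its density is the indicator of the selected points together with the further point. It integrates to $2/3+\sum_j4^{-j}=1$.

\smallskip
\emph{Entropy.} Members that agree on levels $1,\dots,j$ have $h^2\le2\sum_{i>j}4^{-i}<4^{-j}$. Hence
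\[
G(2^{-j})\le\sum_{i\le j}is_i\log2\lesssim2^{pj}.
\]
For the lower bound, vary level $j\ge3$ only. A given selection differs from at most $2^{s_j}2^{js_j/2}$ selections in fewer than $s_j/2$ blocks. A greedy choice thus gives $2^{s_j(j/2-1)}$ members, any two of which differ in at least $s_j/2$ blocks and so have $h^2\ge4^{-j}$. Therefore $G(2^{-j-1})\gtrsim2^{pj}$, and $G(\eps)\asymp\eps^{-p}$.

\smallskip
\emph{Risks.} Use the prior under which the selections are independent and uniform. A block at level $j$ contains no observation with probability $(1-w_j)^n$, and then its posterior is uniform. Otherwise its selected point is known. The posterior mean is the Bayes rule for $\KL$ loss. Its risk is the same for every member of the class, so it is minimax, and
\[
\RK_n=\log2\,\sum_{j\ge1}j\,4^{-j}(1-w_j)^n .
\]
The same estimator has squared Hellinger loss at most $2w_j$ on an unobserved block. On such a block, the posterior variance of the square root of the density integrates to $w_j(1-2^{-j})\ge w_j/2$. This bounds the Bayes risk from below, and so
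\[
\RH_n\asymp\sum_{j\ge1}4^{-j}(1-w_j)^n .
\]

It remains to evaluate the sums. We have $w_j\asymp\alpha_j:=j2^{-(p+2)j}$, and $2\le\alpha_j/\alpha_{j+1}\le2^{p+2}$. Let $j_*$ be the first index with $n\alpha_{j_*}\le1$. For large $n$ we have $n\alpha_{j_*}\asymp1$, which gives
\[
j_*\asymp\log n,\qquad 4^{-j_*}\asymp(n\log n)^{-2/(p+2)}.
\]
Each sum is of the order of its term $j=j_*$. Indeed, $(1-w_{j_*})^n\asymp1$, and the later terms are bounded by a geometrically decaying sequence. The term $j=j_*-i$ is at most a constant times $4^i\exp(-c'2^i)$ times the term $j=j_*$, for some $c'>0$. Hence $\RH_n\asymp4^{-j_*}$ and $\RK_n\asymp j_*4^{-j_*}$, as claimed. \qed

\section{Proofs of Section~\ref{sec:ex}}

\subsection{Formal justification for Example~\ref{ex:dim}}

Fix $\mu$. The joint densities form a bounded convex subset of $L_1(\mu\otimes\nu)$, of dimension $d'\le d$. Let $\lambda$ be Lebesgue measure on its affine hull. Hellinger balls are convex. By convexity of $h^2$, the homothety with center $g$ and ratio $t\le1$ maps $B_\mu(g,\rho)$ into $B_\mu(g,\sqrt t\rho)$. Hence
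\[
\lambda\big(B_\mu(g,\sqrt t\rho)\big)\ge t^{d}\,\lambda\big(B_\mu(g,\rho)\big).
\]
In particular every ball has positive measure.

Let $g_1,\dots,g_M\in B_\mu(f,r)$ be $(r/c)$-separated. The balls $B_\mu(g_i,r/(2c))$ are disjoint and lie in $B_\mu(f,2r)$, which in turn lies in each $B_\mu(g_i,3r)$. Each small ball therefore has measure at least $(6c)^{-2d}\lambda(B_\mu(f,2r))$. It follows that $D(r)\le2d\log(6c)$, and so $\eps_n^2\lesssim1\wedge(d/n)$. Theorem~\ref{thm:upper} now gives the bound on $\RH_n$, and also
\[
\RK_n\lesssim\sum_{\ell\ge0}\Big(1\wedge\frac d{2^\ell n}\Big)\lesssim\log\Big(1+\frac dn\Big).
\]
For $\cF_0$ we may take any countable set that is dense in the finite-dimensional topology. \qed

\subsection{Formal justification for Example~\ref{ex:mono}}

The class is convex, and step functions with rational values and rational jump locations serve as $\cF_0$. We have
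\[
h_\mu^2=\|\sqrt\eta-\sqrt{\eta'}\|^2_{L_2(\mu)}+\|\sqrt{1-\eta}-\sqrt{1-\eta'}\|^2_{L_2(\mu)} .
\]
Monotone functions with values in $[0,1]$ have $L_2(\mu)$ entropy $O(1/\eps)$, uniformly in $\mu$ \citep[Theorem~2.7.5]{vw}. Both $\sqrt\eta$ and $\sqrt{1-\eta}$ are monotone, so $G(\eps)\lesssim1/\eps$.

For the lower bound, take $\mu$ uniform on $[k]$ and $\eta(i)=(i-1+\omega_i)/k$ with $\omega\in\{0,1\}^k$. These functions are non-decreasing, and $h^2_\mu\ge\frac12\|\eta-\eta'\|_{L_2(\mu)}^2$. The Varshamov--Gilbert bound gives exponentially many (in $k$) of them at mutual distance $\gtrsim1/k$. So $G(\eps)\asymp1/\eps$ for small $\eps$, and Corollary~\ref{cor:poly} applies with $p=1$. \qed

\subsection{Formal justification for Example~\ref{ex:mix}}

The class is convex. For $n\ge2$ we have $\log(2^\ell n)\le(1+\ell)\log n$. Hence
\[
T_n\lesssim n^{-\gamma}(\log n)^\beta\sum_{\ell\ge0}2^{-\gamma\ell}(1+\ell)^\beta .
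\]
The series converges, and \eqref{eq:main} gives the claim. \qed

\begin{thebibliography}{99}\small

\bibitem[Barron(1987)]{barron}
A.~R. Barron. Are Bayes rules consistent in information? In \emph{Open Problems in Communication and Computation}. Springer, 1987.

\bibitem[Bilodeau et~al.(2023)]{bfr}
B.~Bilodeau, D.~J. Foster, and D.~M. Roy. Minimax rates for conditional density estimation via empirical entropy. \emph{Ann. Statist.}, 51, 2023. arXiv:2109.10461.

\bibitem[Birg\'e(1983)]{birge83}
L.~Birg\'e. Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw. Gebiete}, 65, 1983.

\bibitem[Birg\'e(2006)]{birge06}
L.~Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 42, 2006.

\bibitem[Compton et~al.(2026)]{clmqz}
S.~Compton, G.~Lugosi, J.~Mourtada, J.~Qian, and N.~Zhivotovskiy. Ratio covers of convex sets and optimal mixture density estimation. arXiv:2602.16142, 2026.

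\bibitem[Haussler et~al.(1994)]{hlw}
D.~Haussler, N.~Littlestone, and M.~K. Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. \emph{Inform. and Comput.}, 115, 1994.

\bibitem[Haussler and Opper(1997)]{ho}
D.~Haussler and M.~Opper. Mutual information, metric entropy and cumulative relative entropy risk. \emph{Ann. Statist.}, 25, 1997.

\bibitem[Jia et~al.(2023)]{jpw}
Z.~Jia, Y.~Polyanskiy, and Y.~Wu. Entropic characterization of optimal rates for learning Gaussian mixtures. In \emph{COLT}, 2023. arXiv:2306.12308.

\bibitem[Kemperman(1974)]{kemperman}
J.~H.~B. Kemperman. On the Shannon capacity of an arbitrary channel. \emph{Indag. Math.}, 1974.

\bibitem[Le~Cam(1973)]{lecam}
L.~Le~Cam. Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.}, 1, 1973.

\bibitem[Neykov(2023)]{neykov}
M.~Neykov. On the minimax rate of the Gaussian sequence model under bounded convex constraints. \emph{IEEE Trans. Inform. Theory}, 69, 2023.

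\bibitem[Paninski(2004)]{paninski}
L.~Paninski. Variational minimax estimation of discrete distributions under KL loss. In \emph{NIPS}, 2004.

\bibitem[Pisier(1981)]{pisier}
G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, 1980--1981.

\bibitem[Polyanskiy and Wu(2025)]{pw}
Y.~Polyanskiy and Y.~Wu. \emph{Information Theory: From Coding to Learning}. Cambridge University Press, 2025.

\bibitem[Prasadan and Neykov(2025)]{pn}
A.~Prasadan and M.~Neykov. Characterizing the minimax rate of nonparametric regression under bounded star-shaped constraints. \emph{Electron. J. Stat.}, 2025.

\bibitem[Rakhlin et~al.(2017)]{rst}
A.~Rakhlin, K.~Sridharan, and A.~B. Tsybakov. Empirical entropy, minimax regret and minimax risk. \emph{Bernoulli}, 23, 2017.

\bibitem[Shrotriya and Neykov(2022)]{sn}
S.~Shrotriya and M.~Neykov. Revisiting Le Cam's equation: exact minimax rates over convex density classes. arXiv:2210.11436, 2022.

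\bibitem[Suresh(2021)]{suresh}
A.~T. Suresh. Robust hypothesis testing and distribution estimation in Hellinger distance. In \emph{AISTATS}, 2021.

\bibitem[Tops\o e(2000)]{topsoe}
F.~Tops\o e. Some inequalities for information divergence and related measures of discrimination. \emph{IEEE Trans. Inform. Theory}, 46, 2000.

\bibitem[van~der Vaart and Wellner(1996)]{vw}
A.~W. van~der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem[Wang and Li(2026)]{wl}
X.~Wang and Z.~Li. Sharp Hellinger risk of the multivariate Gaussian NPMLE. arXiv:2611.31728, 2026.

\bibitem[Wong and Shen(1995)]{ws}
W.~H. Wong and X.~Shen. Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.}, 23, 1995.

\bibitem[Yang and Barron(1999)]{yb}
Y.~Yang and A.~Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.}, 27, 1999.

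\end{thebibliography}

\end{document}
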